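\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{\mathrm{C}^{*}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
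\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\standing}[1]{\medskip\noindent$\blacktriangleright$\kern 12pt\textbf{#1}}

\title{Matroid $\cst$-algebras on separable Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\cst$-algebra is matroid if each of its finite subsets can be approximated from within a full matrix subalgebra. Takesaki asked whether a matroid algebra on a separable Hilbert space must be an inductive limit of full matrix algebras. We prove that this is true if and only if the Continuum Hypothesis holds. In fact, we construct one matroid algebra, lying between the CAR algebra and the hyperfinite $\mathrm{II}_1$ factor, which is not even Morita equivalent to an AF algebra as soon as the Continuum Hypothesis fails. The same method answers two questions of Bice and Koszmider in ZFC: the closed union of an increasing sequence, or of an $\omega_1$-chain, of nonseparable AF algebras need not be AF, and there is a scattered $\cst$-algebra on $\ell^2(\omega_1)$ that is not AF.
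\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $\cst$-algebra, not necessarily separable. There is a global and a local way of asking that $A$ be built from finite-dimensional pieces. Following \cite{FK}, we call $A$
\begin{itemize}
\item {\em approximately finite-dimensional} (AF) if it has an upward directed family of finite-dimensional $\cst$-subalgebras with dense union;
\item {\em locally finite-dimensional} (LF) if, for all $a_1,\dots,a_k\in A$ and $\epsilon>0$, there is a finite-dimensional $\cst$-subalgebra at distance less than $\epsilon$ from each $a_i$.
\end{itemize}
If the subalgebras are required to be full matrix algebras, then $A$ is called {\em approximately matricial} (AM), respectively {\em locally matricial} (LM). The LM algebras are Dixmier's {\em matroid} algebras. For separable $A$, the local and the global conditions agree by theorems of Glimm, Dixmier, and Bratteli \cite{Gl,Di,Br}. Farah and Katsura found the exact density at which this stops being true.

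\begin{lemma}[{\cite[Theorems 1.3 and 1.5]{FK}}]\label{lem:FK}
Among $\cst$-algebras of density at most $\aleph_1$, LM implies AM and LF implies AF. Both implications fail in every density $\kappa\geq\aleph_2$.
\end{lemma}

An algebra of operators on $\ell^2$ can have any density up to $\cont=2^{\aleph_0}$, and nonseparable AM algebras on $\ell^2$ do exist \cite{Fa}. Takesaki asked whether {\em there is an LM algebra on a separable Hilbert space that is not AM} \cite[7.19]{FK}. By Lemma~\ref{lem:FK}, there is none under the Continuum Hypothesis (CH). Whether an example can consistently exist is recorded as unresolved in \cite[Section~1]{BK}, and we know of no later solution.

The closest results are due to Bice and Koszmider. Recall that an approximate unit $(u_\lambda)$ of positive contractions is {\em $\ll$-increasing} if $u_\lambda u_\mu=u_\lambda$ whenever $\lambda\prec\mu$. Here $\prec$ is the transitive relation on the index set, for which any two indices have a common successor. Every AF algebra has such an approximate unit, formed by the units of a directed family of finite-dimensional subalgebras. Recall also that a $\cst$-algebra is {\em scattered} if all its self-adjoint elements have countable spectrum (see \cite[Theorem 1.4]{GK}), and that scattered algebras are LF \cite[Lemma 5.1]{Lin}.

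\begin{lemma}[{\cite[Theorems 1.3, 1.4, and 1.10]{BK}}]\label{lem:BK}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{BK:small} Every $\cst$-algebra of density at most $\aleph_1$ has a $\ll$-increasing approximate unit.
\item\label{BK:c} $\BB(\ell^2(\cont))$ has a scattered $\cst$-subalgebra that is not AF.
\item\label{BK:Q} If there is an uncountable $Q$-set, then $\BB(\ell^2)$ has a $\cst$-subalgebra without a $\ll$-increasing approximate unit.
\item\label{BK:tree} If there is a Canadian tree and the Boolean algebra $\mathcal P(\omega_1)$ embeds into $\mathcal P(\NN)/\mathrm{Fin}$, then $\BB(\ell^2)$ has a scattered $\cst$-subalgebra that is not AF.
\end{enumerate}
\end{lemma}

The hypotheses in \ref{BK:Q} and \ref{BK:tree} each imply $2^{\aleph_1}=2^{\aleph_0}$, so they are strictly stronger than the failure of CH. Moreover, the algebras in question are subhomogeneous, and their defect is detected in proper quotients. A matroid algebra is simple, so it calls for a different obstruction. Our main result provides one, and it answers Takesaki's question in every model of set theory. We write $M_{2^\infty}$ for the CAR algebra and $\cR$ for its weak closure in the trace representation, that is, the hyperfinite $\mathrm{II}_1$ factor acting on a separable Hilbert space.

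\begin{theorem}\label{thm:main}
There is a unital LM algebra $A$ with $M_{2^\infty}\subseteq A\subseteq\cR$ for which the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main:CH} CH holds;
\item\label{main:AM} $A$ is AM;
\item\label{main:AF} $A$ is AF;
\item\label{main:ME} $A$ is strongly Morita equivalent to an AF algebra.
\end{enumerate}
In particular, every LM algebra on a separable Hilbert space is AM if and only if CH holds.
\end{theorem}

The proof starts from a commutative algebra that is a directed limit of algebras of functions on finite trees, but in which two separable subalgebras in general position generate a nontrivial $K_1$-class. Goodearl's point-evaluation construction \cite{Go} turns it into a matroid algebra and preserves that class. In an AF algebra, by contrast, suitably chosen separable subalgebras generate an AF algebra.

Two further ingredients have precedents. The combinatorial property of $\aleph_2$ that puts the subalgebras in general position is classical (cf.\ \cite{Ku}), and arguments of this kind were brought to the subject in \cite[Section~6]{FK}. Our {\em cross algebras} are modelled on the examples in \cite{BK}, where a separable configuration is repeated so often that no choice of approximants can avoid every copy. We spread the copies over a product of two compact spaces, which can be taken separable.

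With other separable configurations, the method gives the following. Parts~\ref{zfc:omega} and~\ref{zfc:omega1} answer \cite[Question 1.14]{BK}, and Part~\ref{zfc:scattered} answers \cite[Question 1.12]{BK}.

\begin{theorem}\label{thm:zfc}
The following hold in ZFC.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{zfc:omega} There is an increasing sequence of AF algebras whose closed union is not AF.
\item\label{zfc:omega1} There is a continuous increasing $\omega_1$-chain of AF algebras whose union is not AF.
\item\label{zfc:scattered} $\BB(\ell^2(\omega_1))$ has a scattered $\cst$-subalgebra that is not AF.
\end{enumerate}
\end{theorem}

We will also see that the hypotheses in Lemma~\ref{lem:BK}\ref{BK:Q} and~\ref{BK:tree} can be replaced by the failure of CH, which is optimal (Corollary~\ref{cor:CH}).

\bigskip

Section~\ref{sec:cross} introduces cross algebras and determines when they are AF. We construct the algebra of Theorem~\ref{thm:main} in Section~\ref{sec:existence} and find the obstruction in Section~\ref{sec:obstruction}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:zfc} and further consequences. Standard facts about Hilbert $\cst$-modules and about matrix-valued functions are proved in two appendices.

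\subsection{Conventions and notation}

We let $\NN=\{0,1,2,\dots\}$, and $\Nbar=\NN\cup\{\infty\}$ is its one-point compactification. A $*$-subalgebra of a $\cst$-algebra is {\em locally finite} if each of its finite subsets generates a finite-dimensional $*$-algebra. Thus a $\cst$-algebra is AF exactly when it has a dense locally finite $*$-subalgebra. Script letters $\cA,\cE$ denote $*$-subalgebras that need not be closed. The matrix units of $M_d$ are $e_{ij}$, and $\tr$ is the normalized trace.

For a set $X$, the Cantor cube $2^X=\{0,1\}^X$ carries the product topology. Its zero element is $0$, the indicator function of $\{x\}$ is $\delta_x\in 2^X$, and $\chi_x\colon 2^X\to\{0,1\}$ is the $x$-th coordinate. We use the same symbol for the restriction of $\chi_x$ to a subspace.

\standing{Throughout,} $X$ and $Y$ are disjoint infinite sets and $I=X\cup Y$. We call the pair $(X,Y)$ {\em large} if $|X|\geq\aleph_1$ and $|Y|\geq\aleph_2$.

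\section{Cross algebras}\label{sec:cross}

All of our algebras come with a distinguished system of separable subalgebras.

\begin{definition}\label{def:filtration}
A {\em filtration} of a $\cst$-algebra $A$ is a family of separable $\cst$-subalgebras $A_F$, indexed by the finite sets $F\subseteq I$, which increases with $F$ and has dense union. For arbitrary $S\subseteq I$, we then let $A_S$ be the closure of the union of the $A_F$ with $F\subseteq S$ finite.
\end{definition}

If $S$ is countable, then $A_S$ is separable, and every element of $A$ lies in such an $A_S$. If $S$ is the union of a chain of sets $S_n$, then $\bigcup_n A_{S_n}$ is dense in $A_S$.

\begin{lemma}\label{lem:free}
Suppose that $(X,Y)$ is large and that a countable set $S(i)\subseteq I$ is given for each $i\in I$. Then there are $x\in X$ and $y\in Y$ with $y\notin S(x)$ and $x\notin S(y)$.
\end{lemma}

\begin{proof}
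Take $X_0\subseteq X$ of size $\aleph_1$. The set $\bigcup_{x\in X_0}S(x)$ has size at most $\aleph_1$, so it misses some $y\in Y$. Now pick $x\in X_0\setminus S(y)$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $(X,Y)$ is large, that $A$ has a filtration, and that $\cA\subseteq A$ is dense. Then there are $x\in X$, $y\in Y$, and countable $S,T\subseteq I$ such that $x\in S\setminus T$, $y\in T\setminus S$, and
\[
\overline{\cA\cap A_S}=A_S,\qquad \overline{\cA\cap A_T}=A_T .
\]
\end{lemma}

\begin{proof}
Fix $i\in I$ and let $S_0=\{i\}$. Given a countable set $S_n$, choose a countable $D_n\subseteq\cA$ whose closure contains $A_{S_n}$, and then a countable $S_{n+1}\supseteq S_n$ with $D_n\subseteq A_{S_{n+1}}$. For $S(i)=\bigcup_nS_n$, the set $\bigcup_nD_n$ is contained in $\cA\cap A_{S(i)}$ and is dense in $A_{S(i)}$. Apply Lemma~\ref{lem:free} and put $S=S(x)$ and $T=S(y)$.
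\end{proof}

A closed set $K\subseteq 2^X$ will be called {\em admissible} if it contains $0$ and every $\delta_x$. We need three instances.

\begin{example}\label{ex:spaces}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{sp:cube} The largest admissible set is $2^X$. If $|X|\leq\cont$, it is separable by the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{En}.
\item\label{sp:min} The smallest one is $K_X=\{0\}\cup\{\delta_x:x\in X\}$, the one-point compactification of the discrete space $X$. It is scattered.
\item\label{sp:psi} If $|X|\leq\cont$, there is an admissible set that is both separable and scattered; it is a version of the Mr\'owka--Isbell space. Choose infinite sets $N_x\subseteq\NN$, for $x\in X$, with pairwise finite intersections. Define $z_n\in2^X$ by $z_n(x)=1$ if and only if $n\in N_x$, and let $K=K_X\cup\{z_n:n\in\NN\}$. Each point of $2^X\setminus K_X$ has a neighbourhood $\{\chi_x=\chi_{x'}=1\}$ with $x\neq x'$, and this neighbourhood meets $K$ in a finite set. Hence $K$ is closed and the points of $K\setminus K_X$ are isolated, so $K$ is scattered. As $n\to\infty$ within $N_x$, we have $z_n\to\delta_x$. Thus $\{0\}\cup\{z_n:n\in\NN\}$ is dense in $K$.
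\end{enumerate}
\end{example}

\standing{In this section,} $K\subseteq2^X$ and $L\subseteq2^Y$ are admissible, and we regard $K\times L$ as a subset of $2^I$.

\begin{definition}\label{def:cross}
A {\em triple} $\bE=(E;E_1,E_2)$ consists of a separable $\cst$-algebra $E$ and two $\cst$-subalgebras with $E_1\cap E_2=0$. Its {\em cross algebra} over $K\times L$ is
\[
\Cr(\bE)=\bigl\{f\in C(K\times L,E): f(k,0)\in E_1\text{ and }f(0,l)\in E_2\text{ for all }k\in K,\ l\in L\bigr\}.
\]
For finite $F\subseteq I$, we let $\Cr(\bE)_F$ consist of those $f\in\Cr(\bE)$ that depend only on the coordinates in $F$. For $x\in X$ and $y\in Y$, we write $\ev_{x,y}(f)=f(\delta_x,\delta_y)$.
\end{definition}

\begin{lemma}\label{lem:cross}
Cross algebras have the following properties, where $x\in X$, $y\in Y$, and $S,T\subseteq I$.
\begin{enumerate}[leftmargin=1.6cm,label=\textup{(CA\arabic*)}]
\item\label{CA:filt} The algebras $\Cr(\bE)_F$ form a filtration, and each of them is a finite direct sum of copies of $E$, $E_1$, and $E_2$.
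\item\label{CA:elts} $\Cr(\bE)$ contains $\chi_x\otimes E_1$, $\chi_y\otimes E_2$, and $\chi_x\chi_y\otimes E$. In particular, $\ev_{x,y}$ maps onto~$E$.
\item\label{CA:ev} If $x\in S$ and $y\notin S$, then $\ev_{x,y}(\Cr(\bE)_S)=E_1$. If $y\in T$ and $x\notin T$, then $\ev_{x,y}(\Cr(\bE)_T)=E_2$.
\item\label{CA:sep} If $K$ and $L$ are separable, then $\Cr(\bE)$ embeds into $\BB(\ell^2)$.
\item\label{CA:scat} If $K$ and $L$ are scattered and $E\subseteq C(\Omega,M_d)$ for a countable compact space $\Omega$, then $\Cr(\bE)$ is scattered.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{CA:filt} The coordinates in $F$ partition $K\times L$ into finitely many nonempty clopen rectangles $U\times V$. An element of $\Cr(\bE)_F$ is a choice of one value on each rectangle, subject only to the conditions that the value lie in $E_1$ if $0\in V$ and in $E_2$ if $0\in U$. This gives the direct sum decomposition. Given $f\in\Cr(\bE)$ and $\epsilon>0$, compactness provides an $F$ such that $f$ varies by less than $\epsilon$ on each rectangle. Pick $k_U\in U$ and $l_V\in V$, choosing $0$ whenever possible. The function with value $f(k_U,l_V)$ on $U\times V$ lies in $\Cr(\bE)_F$ and is within $\epsilon$ of $f$.

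\ref{CA:elts} This holds because $\chi_x$ vanishes on $\{0\}\times L$ and $\chi_y$ vanishes on $K\times\{0\}$.

\ref{CA:ev} The points $(\delta_x,\delta_y)$ and $(\delta_x,0)$ differ only in the coordinate $y\notin S$. Hence $\ev_{x,y}(f)=f(\delta_x,0)\in E_1$ for $f\in\Cr(\bE)_S$. All of $E_1$ is attained on $\chi_x\otimes E_1$. The second claim is symmetric.

\ref{CA:sep} Restriction to a countable dense set embeds $C(K\times L,E)$ into $\ell^\infty(\NN,E)$, which acts faithfully on a separable Hilbert space because $E$ does.

\ref{CA:scat} The ordered eigenvalues of a self-adjoint element of $C(K\times L\times\Omega,M_d)$ are continuous real functions on a scattered compact space. Such functions have countable range.
\end{proof}

The next result reduces the question of whether a cross algebra is AF to a separable problem.

\begin{definition}
A triple $\bE$ is {\em jointly AF} if $E$ has a dense locally finite $*$-subalgebra $\cE$ such that $\cE\cap E_i$ is dense in $E_i$ for $i=1,2$.
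\end{definition}

\begin{proposition}\label{prop:criterion}
If $(X,Y)$ is large, then $\Cr(\bE)$ is AF if and only if $\bE$ is jointly AF.
\end{proposition}

\begin{proof}
Suppose that $\cE$ witnesses that $\bE$ is jointly AF. The locally constant $\cE$-valued functions in $\Cr(\bE)$ form a $*$-subalgebra, which is dense by \ref{CA:filt}. Finitely many of them are constant on the members of one finite partition and take their values in one finite-dimensional subalgebra of $\cE$. So this $*$-subalgebra is locally finite.

Conversely, let $\cA\subseteq\Cr(\bE)$ be a dense locally finite $*$-subalgebra, and take $x,y,S,T$ from Lemma~\ref{lem:two}. Then $\cE=\ev_{x,y}(\cA)$ is locally finite, and it is dense in $E$ by \ref{CA:elts}. By \ref{CA:ev}, the images of $\cA\cap\Cr(\bE)_S$ and $\cA\cap\Cr(\bE)_T$ are dense subsets of $E_1$ and $E_2$, respectively.
\end{proof}

\section{The matroid algebra: Existence}\label{sec:existence}

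\standing{In this section and the next,} we assume $|X|,|Y|\leq\cont$ and take $K=2^X$ and $L=2^Y$.

\medskip

Let $\square$ be the boundary of the square $[0,1]^2$. Let $\gamma=(\varphi,\psi)\colon[0,4]\to\square$ be the closed path of unit speed that visits $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$ in this order. We use the triple $\bE$ given by
\begin{equation}\label{eq:square triple}
E=C_0((0,4]),\qquad E_1=\cst(\varphi),\qquad E_2=\cst(\psi).
\end{equation}
The elements of $E_1$ and $E_2$ are the functions $g\circ\varphi$ and $g\circ\psi$ for $g\in C_0((0,1])$. On $[0,1]$, we have $\varphi(t)=t$ and $\psi(t)=0$, which shows that $E_1\cap E_2=0$. All three algebras in \eqref{eq:square triple} are isomorphic to $C_0((0,1])$.

Put $W=K\times L\times[0,4]$ and define unital subalgebras of $C(W)$ by
\[
B=\Cr(\bE)+\CC1,\qquad B_F=\Cr(\bE)_F+\CC1 .
\]
By \ref{CA:filt}, the $B_F$ form a filtration of $B$, and $B_F\cong C(\Sigma_F)$ for a {\em star} $\Sigma_F$, by which we mean finitely many copies of $[0,1]$ (the {\em legs}) glued together at $0$.

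The space $W$ is separable by Example~\ref{ex:spaces}\ref{sp:cube}. Fix a sequence $(w_n)_{n\in\NN}$ that runs through a countable dense subset of $W$ and takes each of its values infinitely often. Following \cite{Go}, we consider the unital embeddings
\[
\iota_n\colon M_{2^n}(B)\to M_{2^{n+1}}(B),\qquad \iota_n(f)=\begin{pmatrix}f&0\\0&f(w_n)\end{pmatrix},
\]
where $f(w_n)$ is regarded as a constant function. By induction, the composite map from stage $n$ to stage $m>n$ has the form
\begin{equation}\label{eq:composite}
\iota_{m,n}(f)=\diag\bigl(f,f(v_1),\dots,f(v_r)\bigr),\qquad r=2^{m-n}-1,
\end{equation}
where the list $v_1,\dots,v_r$ does not depend on $f$ and contains each of $w_n,\dots,w_{m-1}$.

\begin{definition}\label{def:A}
We let $A=\varinjlim\,(M_{2^n}(B),\iota_n)$ and identify each $M_{2^n}(B)$ with its image in $A$. If $D\subseteq B$ is a $\cst$-subalgebra containing $1$, then $\iota_n$ maps $M_{2^n}(D)$ into $M_{2^{n+1}}(D)$, and we write $G(D)\subseteq A$ for the closure of $\bigcup_nM_{2^n}(D)$.
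\end{definition}

Thus $G(B)=A$ and $G(\CC1)=M_{2^\infty}$. The algebras $A_F=G(B_F)$ form a filtration of $A$, and $A_S=G(B_S)$ for every $S\subseteq I$.

\begin{proposition}\label{prop:LM}
The algebra $A$ is LM.
\end{proposition}

\begin{proof}
The algebras $M_{2^n}(B_F)$ form a directed family with dense union. It is therefore enough to approximate a finite set $\mathcal F\subseteq M_{2^n}(B_F)=C(\Sigma_F,M_{2^n})$. Given $\epsilon>0$, let $\eta$ be as in Lemma~\ref{lem:star}. The inclusion $B_F\subseteq C(W)$ is induced by a continuous surjection $\pi\colon W\to\Sigma_F$, so $\{\pi(w_j):j\geq n\}$ is dense in $\Sigma_F$. For $m$ large enough, the points $\pi(v_1),\dots,\pi(v_r)$ from \eqref{eq:composite} thus meet every open interval of length $\eta$ in every leg. Lemma~\ref{lem:star} now gives a unitary $u\in M_{2^m}(B_F)$ such that, for each $f\in\mathcal F$, the element $u\,\iota_{m,n}(f)\,u^*$ is within $2\epsilon$ of a constant matrix. Hence each element of $\mathcal F$ is within $2\epsilon$ of the full matrix algebra $u^*M_{2^m}(\CC1)u\subseteq A$.
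\end{proof}

\begin{proposition}\label{prop:R}
The inclusion $M_{2^\infty}\subseteq\cR$ extends to an embedding of $A$ into $\cR$.
\end{proposition}

\begin{proof}
Define a tracial state on $M_{2^n}(B)$ by
\[
\tau_n(f)=\sum_{j\geq n}2^{n-j-1}\tr f(w_j).
\]
It is faithful because $\{w_j:j\geq n\}$ is dense in $W$. From $\tr\iota_n(f)(w)=\frac12\tr f(w)+\frac12\tr f(w_n)$ we get $\tau_{n+1}\circ\iota_n=\tau_n$, so the $\tau_n$ define a tracial state $\tau$ on $A$. Its GNS representation $\pi_\tau$ is injective, hence isometric, on every $M_{2^n}(B)$. Therefore $\pi_\tau$ is faithful on $A$.

Let $f\in M_{2^n}(B)$, and let $f_m\in M_{2^\infty}$ be the constant matrix obtained from \eqref{eq:composite} by replacing the first block with $0$. Then $\norm{f_m}\leq\norm f$ and
\[
\tau\bigl((f-f_m)^*(f-f_m)\bigr)\leq 2^{n-m}\norm f^2 .
\]
Consequently, $L^2(A,\tau)=L^2(M_{2^\infty},\tau)$, and $\pi_\tau(f_m)\to\pi_\tau(f)$ strongly as $m\to\infty$. It follows that $\pi_\tau(A)\subseteq\pi_\tau(M_{2^\infty})''=\cR$.
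\end{proof}

\section{The matroid algebra: Obstruction}\label{sec:obstruction}

Each of the functions $\varphi$ and $\psi$ sees only an interval, but together they see a circle. We now show that this circle is still visible in the simple algebra $A$.

\begin{proposition}\label{prop:K1}
Let $S,T\subseteq I$, and suppose that there are $x\in X$ and $y\in Y$ with $x\in S\setminus T$ and $y\in T\setminus S$. Then $K_1\bigl(\cst(A_S\cup A_T)\bigr)\neq0$.
\end{proposition}

\begin{proof}
Consider the unital $\cst$-algebra
\[
D=\bigl\{f\in B: f(\delta_x,\delta_y,0)=f(\delta_x,\delta_y,4)\bigr\}.
\]
All elements of $E_1$ and $E_2$ vanish at both $0$ and $4$. By \ref{CA:ev}, $D$ therefore contains $B_S$ and $B_T$, and so
\begin{equation}\label{eq:inside}
\cst(A_S\cup A_T)\subseteq G(D).
\end{equation}
If $u$ is a unitary matrix over $D$, then $t\mapsto\det u(\delta_x,\delta_y,t)$ is a closed loop in the circle $\mathbb T$. Its winding number is homotopy invariant and additive under direct sums, so it defines homomorphisms $\nu_n\colon K_1(M_{2^n}(D))\to\mathbb Z$. Applying $\iota_n$ multiplies the loop by a constant, so $\nu_{n+1}\circ K_1(\iota_n)=\nu_n$. By continuity of $K_1$, the $\nu_n$ induce a homomorphism $\nu\colon K_1(G(D))\to\mathbb Z$.

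Next, let $h_1=\chi_x\otimes\varphi\in B_S$ and $h_2=\chi_y\otimes\psi\in B_T$. Every value of the pair $(h_1,h_2)$ has one of the forms
\[
(\varphi(t),\psi(t)),\qquad(\varphi(t),0),\qquad(0,\psi(t)),\qquad(0,0),
\]
and all of these lie in $\square$. Choose a homeomorphism $g\colon\square\to\mathbb T$. Then $v=g(h_1,h_2)$ is a unitary in $\cst(1,h_1,h_2)\subseteq\cst(A_S\cup A_T)$. Since $v(\delta_x,\delta_y,t)=g(\gamma(t))$, we have $\nu([v])=\pm1$. The class of $v$ is thus nonzero in $K_1(G(D))$, and by \eqref{eq:inside} it is nonzero in $K_1(\cst(A_S\cup A_T))$ as well.
\end{proof}

\begin{remark}
The unitary $v$ is homotopic to $1$ in $B_{\{x,y\}}$, whose spectrum is a star. Such a homotopy needs the functions in $\chi_x\chi_y\otimes E$ that separate the two ends of the path $\gamma$. These depend on $x$ and $y$ at once, and $A_S$ and $A_T$ do not generate them.
\end{remark}

\begin{theorem}\label{thm:notAF}
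If $(X,Y)$ is large, then $A$ is not strongly Morita equivalent to any AF algebra.
\end{theorem}

\begin{proof}
Since $A$ is unital, Lemma~\ref{lem:morita} reduces the claim to showing that $A$ is not AF. Suppose that $\cA\subseteq A$ is a dense locally finite $*$-subalgebra. Take $x,y,S,T$ from Lemma~\ref{lem:two}, and let $A'=\cst(A_S\cup A_T)$. The closure of the $*$-algebra $\cA\cap A'$ contains $A_S$ and $A_T$, so it equals $A'$. Hence $A'$ is AF and $K_1(A')=0$. This contradicts Proposition~\ref{prop:K1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $|X|=|Y|=\cont$. By Propositions~\ref{prop:LM} and~\ref{prop:R}, $A$ is a unital LM algebra between $M_{2^\infty}$ and $\cR$. Under CH, every $\cst$-algebra on a separable Hilbert space has density at most $\aleph_1$, so Lemma~\ref{lem:FK} gives \ref{main:CH}$\Rightarrow$\ref{main:AM}, for $A$ and for every other LM algebra on such a space. The implications \ref{main:AM}$\Rightarrow$\ref{main:AF}$\Rightarrow$\ref{main:ME} are trivial. If CH fails, then $(X,Y)$ is large, so Theorem~\ref{thm:notAF} gives \ref{main:ME}$\Rightarrow$\ref{main:CH}.
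\end{proof}

\begin{remark}
If CH fails, we may instead take $|X|=\aleph_1$ and $|Y|=\aleph_2$. The resulting counterexample has density $\aleph_2$, the least value that Lemma~\ref{lem:FK} allows.
\end{remark}

\section{Applications}\label{sec:applications}

\standing{In this section,} $|X|=\aleph_1$ and $|Y|=\aleph_2$. No assumption is made on $\cont$, and $K$ and $L$ are arbitrary admissible sets unless we specify them.

\subsection{Increasing sequences}\label{ssec:sequence}

In view of Proposition~\ref{prop:criterion}, we look for an increasing sequence of jointly AF triples whose limit is not jointly AF. The triples will encode a system of equations for a continuous function, of which every finite part is solvable while the whole is not.

Let $\Omega=(\NN\times\Nbar)\cup\{*\}$ be the one-point compactification of $\NN\times\Nbar$. We call the clopen set $\{n\}\times\Nbar$ the {\em $n$-th ray}; every neighbourhood of $*$ contains all but finitely many rays. Define a continuous map $\theta\colon\Omega\to\Omega$ by $\theta(n,j)=(n,j+1)$ and $\theta(*)=*$, where $\infty+1=\infty$. Put $b_j=\exp(2^{-j}\pi\mathrm i)$ and $b_\infty=1$, so that
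\[
b_j=b_{j+1}^2\qquad\text{and}\qquad b_0=-1 .
\]
Let $E=C(\Omega,M_6)\oplus C(\Omega,M_2)$, and let $E_2$ be the image of the embedding
\[
\rho\colon C(\Omega,M_2)\to E,\qquad \rho(f)=\bigl(\diag(f,f\circ\theta,f\circ\theta),\,f\bigr).
\]
In the first summand of $E$, let $Q\cong M_2\oplus M_2\oplus M_2$ be generated by the constant matrices $e_{24}$, $e_{36}$, and $e_{51}$. In the second summand, let $t_n$ be the function with $t_n(n,j)=\overline{b_j}\,e_{21}$ that vanishes off the $n$-th ray; it generates a copy of $M_2$. Put
\[
E_1^{(m)}=Q\oplus\bigoplus_{n<m}\cst(t_n),\qquad E_1=\overline{\bigcup\nolimits_mE_1^{(m)}} .
\]
If $\rho(f)\in E_1$, then the first component shows that $f$ is constant and the second that $f(*)=0$. Hence $E_1\cap E_2=0$, and we have triples $\bE^{(m)}=(E;E_1^{(m)},E_2)$ and $\bE=(E;E_1,E_2)$.

\begin{lemma}\label{lem:stages}
Each $\bE^{(m)}$ is jointly AF.
\end{lemma}

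\begin{proof}
Define $c\in C(\Omega,\mathbb T)$ by $c(n,j)=b_j$ for $n<m$ and $c=1$ elsewhere. Then $c=(c\circ\theta)^2$. Consider the unitaries
\[
u=\diag(c,1)\in C(\Omega,M_2),\qquad w=\bigl(\diag(c,\,1,\,c\circ\theta,\,1,\,c,\,c\circ\theta),\,u\bigr)\in E.
\]
Let $\cE_0$ be the dense locally finite $*$-subalgebra of locally constant functions in $E$, and put $\cE=w\cE_0w^*$.

The first component of $w$ has equal entries in the positions $2$ and $4$, in $3$ and $6$, and in $5$ and $1$, so $w$ commutes with $Q$. For $n<m$, the function $w^*t_nw$ equals $e_{21}$ on the $n$-th ray and $0$ elsewhere. Thus $w^*E_1^{(m)}w\subseteq\cE_0$, that is, $E_1^{(m)}\subseteq\cE$.

The three $2\times2$ diagonal blocks of the first component of $w$ are $u$, $u\circ\theta$, and $(c\circ\theta)(u\circ\theta)$. Hence $w\rho(f)w^*=\rho(ufu^*)$ for all $f$. If $f$ is locally constant, then $\rho(f)\in\cE_0$ and so $\rho(ufu^*)\in\cE$. These elements are dense in $E_2$.
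\end{proof}

\begin{lemma}\label{lem:limit}
The triple $\bE$ is not jointly AF.
\end{lemma}

\begin{proof}
Suppose that $\cE$ witnesses the contrary. The unit $z$ of $E_1^{(m)}$ is a central projection of $E_1$ with $zE_1=E_1^{(m)}$. By Lemma~\ref{lem:corner}, $\cE\cap E_1$ contains a projection at distance less than $1$ from $z$. That projection commutes with $z$ and hence equals $z$. So $z(\cE\cap E_1)\subseteq\cE$ is a dense subspace of the finite-dimensional space $E_1^{(m)}$. It follows that $\cE$ contains $Q$ and every $t_n$.

The subspace $\{f:\rho(f)\in\cE\}$ is dense in $C(\Omega,M_2)$, so evaluation at $*$ maps it onto $M_2$. Choose $f$ with $s=\rho(f)\in\cE$ and $f(*)=e_{12}$. Let $a\in C(\Omega)$ be the $(1,2)$-entry of $f$, so that $a(*)=1$.

Every element of $\cE$ has finite spectrum. The unnormalized trace of either of its components therefore takes finitely many values, and so it is a locally constant function on $\Omega$. We apply this twice. The first component of $s\,e_{24}\,s^*e_{36}\,s^*e_{51}$ has trace $a\cdot(\overline{a\circ\theta})^2$, which equals $1$ at $*$. Hence, for all large $n$,
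\begin{equation}\label{eq:doubling}
a(n,j)\,\overline{a(n,j+1)}^{\,2}=1\qquad\text{for all }j\in\Nbar .
\end{equation}
Fix such an $n$. For $j=\infty$, Equation~\eqref{eq:doubling} gives first $|a(n,\infty)|=1$ and then $a(n,\infty)=1$. The second component of $s\,t_n$ has trace $a(n,j)\overline{b_j}$ at $(n,j)$, so $a(n,j)=b_j$ for all large $j$. By \eqref{eq:doubling} and downward induction, $a(n,j)=b_j$ for all $j$. We conclude that $a(n,0)=-1$ for all large $n$. This is impossible, since $(n,0)\to*$ and $a(*)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}\ref{zfc:omega}]
The algebras $\Cr(\bE^{(m)})$ increase with $m$, and their union is dense in $\Cr(\bE)$ by \ref{CA:filt}. By Proposition~\ref{prop:criterion} and Lemmas~\ref{lem:stages} and~\ref{lem:limit}, each $\Cr(\bE^{(m)})$ is AF while $\Cr(\bE)$ is not.
\end{proof}

\subsection{Hereditary subalgebras and \texorpdfstring{$\omega_1$}{omega1}-chains}\label{ssec:hereditary}

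Our last triple is made from the two projections that Bice and Koszmider use in \cite[Section 2.2]{BK}. For $j\in\Nbar$, let $q(j)\in M_2$ be the projection onto the line through $(\cos2^{-j},\sin2^{-j})$, and let $p=q(\infty)=e_{11}$. Regard $q$ and the constant function $p$ as elements of $C(\Nbar,M_2)$, and define $\mathbf D=(D;D_1,D_2)$ by
\[
D=\{a\in C(\Nbar,M_2):a(\infty)\in\CC p\},\qquad D_1=C(\Nbar)\,p,\qquad D_2=C(\Nbar)\,q .
\]
Since $q(j)\neq p$ for finite $j$, we have $D_1\cap D_2=0$. The second half of the next proof is the argument of \cite{BK}, carried out over $K\times L$.

\begin{proposition}\label{prop:hereditary}
Let $Z=\bigl((K\times L)\setminus\{(0,0)\}\bigr)\times\Nbar$. Then $\Cr(\mathbf D)$ is a full hereditary subalgebra of the AF algebra $C_0(Z,M_2)$, and it has no $\ll$-increasing approximate unit. In particular, it is strongly Morita equivalent to the commutative AF algebra $C_0(Z)$, but it is not AF.
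\end{proposition}

\begin{proof}
The algebras $C_0(Z)$ and $C_0(Z,M_2)$ are AF because their locally constant, compactly supported functions are dense. Inside $C_0(Z,M_2)$, the algebra $\Cr(\mathbf D)$ is cut out by conditions of the form $f(z)=rf(z)r$, for certain points $z$ and projections $r\in M_2$. Hence it is hereditary. It is full because, at each point of $Z$, one of the functions $\chi_x\otimes p$ and $\chi_y\otimes q$ is nonzero.

Suppose that there is a $\ll$-increasing approximate unit. For all $x\in X$ and $y\in Y$, choose members $u_x$ and $u_y$ of it with
\[
\norm{(\chi_x\otimes p)(1-u_x)}<1,\qquad\norm{(\chi_y\otimes q)(1-u_y)}<1 .
\]
For $i\in I$, choose a countable set $S(i)\ni i$ with $u_i\in\Cr(\mathbf D)_{S(i)}$, and take $x,y$ from Lemma~\ref{lem:free}. By \ref{CA:ev}, we have $\ev_{x,y}(u_x)=gp$ and $\ev_{x,y}(u_y)=hq$ with $g,h\in C(\Nbar)$, and the two inequalities show that $g$ and $h$ vanish nowhere. Some member $u$ of the approximate unit satisfies $u_xu=u_x$ and $u_yu=u_y$. Then $a=\ev_{x,y}(u)\in D$ is self-adjoint with $ap=p$ and $aq=q$. For finite $j$, the ranges of $p$ and $q(j)$ span $\CC^2$, so $a(j)=1$. Hence $a(\infty)=1\notin\CC p$, a contradiction.
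\end{proof}

So the assumption of a unit cannot be dropped from Lemma~\ref{lem:morita}. The same algebra yields the chain of length $\omega_1$.

\begin{proof}[Proof of Theorem~\ref{thm:zfc}\ref{zfc:omega1}]
Let $X=\omega_1$, and take $K=K_X$ and $L=K_Y$ as in Example~\ref{ex:spaces}\ref{sp:min}. The algebras $C_\xi=\Cr(\mathbf D)_{\xi\cup Y}$, for $\xi<\omega_1$, form a continuous increasing chain. Their union is $\Cr(\mathbf D)$, which is not AF. It remains to show that each $C_\xi$ is AF.

On these spaces, the $\chi_x$ are mutually orthogonal, and so are the $\chi_y$. The description of $\Cr(\mathbf D)_F$ in the proof of \ref{CA:filt} therefore shows that $C_\xi$ is the closed span of
\[
\chi_x\otimes D_1,\qquad\chi_y\otimes D_2,\qquad\chi_x\chi_y\otimes D\qquad(x\in\xi,\ y\in Y).
\]
For $n\in\NN$, let $q_n\in D$ agree with $q$ on $\{0,\dots,n\}$ and with $p$ elsewhere. These are locally constant projections, and $\norm{q_n-q}\to0$. Choose an injection $x\mapsto n(x)$ of $\xi$ into $\NN$ and put
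\[
\tilde q_y=\chi_y\otimes q+\sum_{x\in\xi}\chi_x\chi_y\otimes(q_{n(x)}-q)\qquad(y\in Y).
\]
The sum converges in norm, since its terms have disjoint supports and their norms tend to $0$. The function $\tilde q_y$ equals $q_{n(x)}$ at $(\delta_x,\delta_y)$ for $x\in\xi$, equals $q$ on the rest of $K\times\{\delta_y\}$, and vanishes elsewhere. So the $\tilde q_y$ are mutually orthogonal projections in $C_\xi$. Moreover, $C_\xi$ is the closed span of the elements
\begin{equation}\label{eq:generators}
\chi_x\otimes gp,\qquad g\tilde q_y,\qquad\chi_x\chi_y\otimes a,
\end{equation}
where $x\in\xi$, $y\in Y$, and $g\in C(\Nbar)$ and $a\in D$ are locally constant.

Take finitely many elements from \eqref{eq:generators}, and let $F\subseteq\xi$ be the finite set of indices $x$ that occur in those of the first and third kind. On the clopen set $\{\delta_x:x\in F\}\times L\times\Nbar$, all of them are locally constant $M_2$-valued functions. On its complement, only those of the form $g\tilde q_y$ can be nonzero, and these are commuting normal elements with finite spectrum. On both sets, the chosen elements thus generate a finite-dimensional $*$-algebra. Hence the $*$-algebra generated by \eqref{eq:generators} is locally finite.
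\end{proof}

\subsection{Small Hilbert spaces}\label{ssec:small}

We finish by choosing $K$ and $L$ so that the preceding examples act on $\ell^2$.

\begin{corollary}\label{cor:CH}
Each of the following statements is equivalent to CH.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{CH:LM} Every LM subalgebra of $\BB(\ell^2)$ is AM.
\item\label{CH:LF} Every LF subalgebra of $\BB(\ell^2)$ is AF.
\item\label{CH:scat} Every scattered $\cst$-subalgebra of $\BB(\ell^2)$ is AF.
\item\label{CH:seq} The closed union of an increasing sequence of AF subalgebras of $\BB(\ell^2)$ is AF.
\item\label{CH:her} Every hereditary $\cst$-subalgebra of an AF subalgebra of $\BB(\ell^2)$ is AF.
\item\label{CH:unit} Every $\cst$-subalgebra of $\BB(\ell^2)$ has a $\ll$-increasing approximate unit.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume CH. Then \ref{CH:LM}, \ref{CH:LF}, and \ref{CH:unit} follow from Lemmas~\ref{lem:FK} and~\ref{lem:BK}\ref{BK:small}. The algebras in \ref{CH:scat}, \ref{CH:seq}, and \ref{CH:her} are LF, by \cite[Lemma 5.1]{Lin}, by definition, and by Lemma~\ref{lem:corner}, respectively. So these statements follow from \ref{CH:LF}.

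Assume that CH fails. Theorem~\ref{thm:main} refutes \ref{CH:LM} and \ref{CH:LF}. Since $|X|,|Y|\leq\cont$, we can choose $K$ and $L$ separable and scattered by Example~\ref{ex:spaces}\ref{sp:psi}. By \ref{CA:sep}, the sequence from Subsection~\ref{ssec:sequence} then refutes \ref{CH:seq}. The algebra $C_0(Z,M_2)$ of Proposition~\ref{prop:hereditary} embeds into $\BB(\ell^2)$ because $Z$ is separable, and its subalgebra $\Cr(\mathbf D)$ is scattered by \ref{CA:scat}. This refutes \ref{CH:scat}, \ref{CH:her}, and \ref{CH:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}\ref{zfc:scattered}]
If CH holds, then $\ell^2(\omega_1)=\ell^2(\cont)$ and Lemma~\ref{lem:BK}\ref{BK:c} applies. If it fails, Corollary~\ref{cor:CH} gives an example inside $\BB(\ell^2)$, which embeds into $\BB(\ell^2(\omega_1))$.
\end{proof}

\appendix

\section{Corners and Hilbert \texorpdfstring{$\cst$}{C*}-modules}\label{app:modules}

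The following two facts are standard for separable algebras. We include proofs to make clear that no countability is needed.

\begin{lemma}\label{lem:corner}
Let $\cA$ be a dense locally finite $*$-subalgebra of a $\cst$-algebra $C$. Every projection $p\in C$ is at distance less than $1$ from a projection in $\cA$, and $pCp$ is AF. Every hereditary $\cst$-subalgebra of $C$ is LF.
\end{lemma}

\begin{proof}
Choose a self-adjoint $h\in\cA$ with $\norm{h-p}<1/4$. Its spectral projection $p'$ for $(1/2,\infty)$ lies in $\cA$, because $h$ generates a finite-dimensional algebra, and $\norm{p-p'}<1/2$. Thus $p$ and $p'$ are unitarily equivalent in the unitization of $C$. So $pCp$ is isomorphic to $p'Cp'$, in which $p'\cA p'$ is dense and locally finite.

The self-adjoint elements of finite spectrum are dense among the self-adjoint elements of $C$. By \cite[Theorem 2.6]{BP}, a hereditary subalgebra $H$ therefore has an approximate unit of projections $p$, not necessarily increasing. Each $pHp=pCp$ is AF, so $H$ is LF.
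\end{proof}

\begin{lemma}\label{lem:morita}
If a unital $\cst$-algebra $A$ is strongly Morita equivalent to an AF algebra $C$, then $A$ is AF.
\end{lemma}

\begin{proof}
An $A$--$C$-imprimitivity bimodule $\mathbf X$ identifies $A$ with the algebra $\mathbb K(\mathbf X)$ of compact operators on the right Hilbert $C$-module $\mathbf X$ \cite[Proposition 3.8]{RW}. The finite-rank operators form a dense ideal in this unital algebra, so $1=\sum_{i=1}^r|\xi_i\rangle\langle\eta_i|$ for some $\xi_i,\eta_i\in\mathbf X$. Then
\[
h=\sum_{i=1}^r|\xi_i+\eta_i\rangle\langle\xi_i+\eta_i|\geq2,
\]
and the vectors $\zeta_i=h^{-1/2}(\xi_i+\eta_i)$ satisfy $\sum_i|\zeta_i\rangle\langle\zeta_i|=1$. It follows that $p=(\langle\zeta_i,\zeta_j\rangle)_{i,j}$ is a projection in $M_r(C)$, and that $\xi\mapsto(\langle\zeta_i,\xi\rangle)_i$ is an isomorphism of $\mathbf X$ onto $pC^r$. Hence $A\cong pM_r(C)p$. Since $M_r(C)$ is AF, Lemma~\ref{lem:corner} applies.
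\end{proof}

\section{Matrix functions on a star}\label{app:star}

The lemma below is the familiar exchange of eigenvalues that underlies the analysis of algebras such as those in \cite{Go}.

\begin{lemma}\label{lem:star}
Let $\Sigma$ be a star with centre $o$, let $\mathcal F\subseteq C(\Sigma,M_d)$ be finite, and let $\epsilon>0$. There is an $\eta>0$ with the following property. If the points $\sigma_1,\dots,\sigma_r\in\Sigma$ meet every open interval of length $\eta$ in every leg, then there is a unitary $u\in C(\Sigma,M_{r+1}\otimes1_d)$ such that
\[
\norm{u\,\diag\bigl(f,f(\sigma_1),\dots,f(\sigma_r)\bigr)\,u^*-\diag\bigl(f(o),f(\sigma_1),\dots,f(\sigma_r)\bigr)}\leq2\epsilon
\quad\text{for all }f\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ such that $\norm{f(s)-f(t)}\leq\epsilon$ whenever $f\in\mathcal F$ and $s,t$ lie in one leg with $|s-t|\leq\eta$. It suffices to construct $u$ on one leg $[0,1]$ at a time, subject to $u(0)=1$.

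Let $t_1<\dots<t_k$ be the distinct points among the $\sigma_i$ that lie in $(0,1]$, and put $t_0=0$. Then $t_{i+1}-t_i\leq\eta$ and $1-t_k\leq\eta$. Our unitary will act only on the first block and on one block for each of $t_1,\dots,t_k$, so we ignore the other blocks and consider
\[
\Delta_f(t)=\diag\bigl(f(t),f(t_1),\dots,f(t_k)\bigr),
\]
with positions numbered $0,\dots,k$. Let $T_i$ be the permutation matrix that exchanges the positions $i$ and $i+1$. Put $P_0=1$ and $P_{i+1}=T_iP_i$. Then
\begin{equation}\label{eq:sorted}
P_i\Delta_f(t)P_i^*=\diag\bigl(f(t_1),\dots,f(t_i),f(t),f(t_{i+1}),\dots,f(t_k)\bigr),
\end{equation}
with $f(t)$ in position $i$.

For $i<k$, choose a continuous path $R_i(t)$, $t\in[t_i,t_{i+1}]$, from $1$ to $T_i$ through scalar unitary matrices that act only on the positions $i$ and $i+1$. Define $u(t)=R_i(t)P_i$ on $[t_i,t_{i+1}]$ and $u(t)=P_k$ on $[t_k,1]$. This is continuous, and $u(0)=1$.

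For $t\in[t_i,t_{i+1}]$, the matrix in \eqref{eq:sorted} is within $\epsilon$ of $P_i\Delta_f(t_{i+1})P_i^*$. The latter has equal blocks in the positions $i$ and $i+1$, so it commutes with $R_i(t)$. Comparing blocks, we also see that it is within $\epsilon$ of $\Delta_f(0)=\diag(f(t_0),\dots,f(t_k))$. Therefore $\norm{u(t)\Delta_f(t)u(t)^*-\Delta_f(0)}\leq2\epsilon$. For $t\in[t_k,1]$, the matrix in \eqref{eq:sorted} with $i=k$ is itself within $\epsilon$ of $\Delta_f(0)$.
\end{proof}

\end{document}
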